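\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\fie}{\Bbbk}
\newcommand{\J}{\mathbb{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\hat u}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A deformation proof of the Heckenberger--Zheng theorem]
{A deformation proof of the Heckenberger--Zheng theorem on Nichols algebras of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Zheng determined the multiplicities of the roots $m\alpha_1+2\alpha_2$ of a Nichols algebra of diagonal type in characteristic zero. Their main theorem gives a basis of the relevant space of relations. Its proof rests on explicit expansions of iterated commutators and on summation identities for Gaussian binomial coefficients. We give a short, self-contained proof in which these computations are replaced by a first-order deformation of the braiding matrix. The same argument also yields Zheng's extension to positive characteristic.
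\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\fie$ be a field. Let $V$ be the braided vector space with basis $x_1,x_2$ and braiding $x_i\otimes x_j\mapsto q_{ij}\,x_j\otimes x_i$, where $q_{ij}\in\fie^\times$. Let $\pi$ be the canonical map from $T(V)=\fie\langle x_1,x_2\rangle$ onto the Nichols algebra $\mathcal B(V)$. Put
\[
q=q_{11},\qquad r=q_{12}q_{21},\qquad s=q_{22}.
\]
Grade $T(V)$ by $\mathbb Z\alpha_1\oplus\mathbb Z\alpha_2$ with $\deg x_i=\alpha_i$, and let $\chi$ be the bicharacter with $\chi(\alpha_i,\alpha_j)=q_{ij}$. We write $E$ for $\operatorname{ad}x_1$, so that
\[
Ey=x_1y-\chi(\alpha_1,\deg y)\,yx_1
\]
for homogeneous $y$. For $n\ge0$ put
\begin{gather*}
(n)_q=\sum_{i=0}^{n-1}q^i,\qquad (n)_q^!=\prod_{i=1}^n(i)_q,\qquad b_n=\prod_{i=0}^{n-1}(1-q^ir),\\
\theta_n=q^{n(n-1)/2}(-r)^ns,\qquad u_n=E^nx_2,\qquad U_n=\sum_{i=0}^n\fie\,u_iu_{n-i}.
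\end{gather*}
If $(n)_q^!b_n\neq0$, put also
\[
\hu_n=\frac{u_n}{(n)_q^!\,b_n},\qquad
P_n=\sum_{i=0}^n(-q_{21})^iq^{i(i-1)/2}\,\hu_i\hu_{n-i}\in U_n.
\]
Define a set $\J$ of non-negative integers recursively by
\[
n\in\J\iff \theta_n=-1\ \text{ and }\ q^{n+j-1}r^2\ne1\text{ for all }j\in\J\text{ with }j<n.
\]

\begin{theorem}[{Heckenberger--Zheng \cite[Theorem 4.16]{HZ}}]\label{thm:A}
Assume that $\operatorname{char}\fie=0$, and let $m\ge0$ satisfy $(m)_q^!b_m\ne0$. Then the elements $E^{m-j}P_j$ with $j\in\J\cap[0,m]$ form a basis of $\ker\pi\cap U_m$.
\end{theorem}

This is the main theorem of \cite{HZ}. The root vectors of degree $m\alpha_1+2\alpha_2$ and the multiplicity of this root are deduced from it in \cite[Corollaries 4.17 and 4.18]{HZ}.

\subsection*{Previous proofs}
The proof in \cite{HZ} is an induction on $m$. The hard case is the one in which $q^{m+j-1}r^2=1$ for some $j\in\J$ with $j<m$. The relation $E^{m-j}P_j$ is then a multiple of $P_m$, and one has to show that no additional relation appears.

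To do so, Heckenberger and Zheng expand $E^nP_j$ in an auxiliary family $S(k,t)$ (their Lemmas 4.9 and 4.10) and invert a linear system (Proposition 4.5). They evaluate the resulting double sum (Lemma 4.11) with three identities for Gaussian binomial coefficients (Lemmas 2.1--2.3). Finally they show, separately for the two parities of $m-j$, that its value is non-zero (Lemma 4.15). Zheng \cite{Z} extended the theorem to positive characteristic, building on the same computation. I know of no other proof.

\subsection*{What is new}
The contribution of this paper is the proof. The eight statements just listed are replaced by Lemma~\ref{lem:def}, which needs no expansion of $E^nP_j$, no Gaussian binomial coefficient and no case distinction.

The idea is to move $r$ and $s$ to first order in such a way that $P_j$ remains a relation. An additional relation in $U_m$ would force $P_m$ to remain a relation too, so $\theta_j$ and $\theta_m$ would both stay equal to $-1$. This is impossible, since $\theta_m/\theta_j$ is a non-zero constant times $r^{m-j}$, which has non-zero derivative in characteristic zero.

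Sections~\ref{sec:basic}--\ref{sec:proof} contain the complete proof of Theorem~\ref{thm:A}. Section~\ref{sec:p} is a supplement that derives Zheng's theorem from the same deformation.

The elementary facts of Section~\ref{sec:basic} are essentially in \cite{HZ} and are proved again here. The induction in Section~\ref{sec:proof} is a streamlined form of the one in \cite{HZ}. Deforming a parameter to study a degenerate case is a classical device, familiar from Jantzen's work on Verma modules \cite{J}. Braiding matrices over commutative rings were used in \cite{HZ2} to compute determinants of shuffle maps.

\subsection*{The one fact we quote}
Let $d_1,d_2$ be the skew-derivations of $T(V)$ given by
\[
d_i(x_j)=\delta_{ij},\qquad d_i(yz)=d_i(y)z+\chi(\deg y,\alpha_i)\,y\,d_i(z).
\]
We use the standard description of the Nichols algebra (see \cite[Section 2]{AS}): $\ker\pi$ is a proper graded ideal, and for homogeneous $y$ of non-zero degree
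\begin{equation}\label{eq:crit}
y\in\ker\pi\iff d_1y\in\ker\pi\ \text{ and }\ d_2y\in\ker\pi.
\end{equation}
Indeed, in total degree $n$ the ideal $\ker\pi$ is the kernel of the braided symmetrizer $\mathfrak S_n$, and $\mathfrak S_n(y)=\sum_i x_i\otimes\mathfrak S_{n-1}(d_iy)$.

\section{Elementary formulas}\label{sec:basic}

In this section we replace $\fie$ by a commutative ring $R$. We assume that the $q_{ij}$ and $(m)_q^!b_m$ are units of $R$. The definitions of $E$, $d_i$, $\theta_n$, $u_n$, $U_n$, and of $\hu_n$, $P_n$ for $n\le m$, then make sense for $R\langle x_1,x_2\rangle$. Put $U_{-1}=0$ and $\hu_{-1}=0$.

\begin{lemma}\label{lem:comm}
If $y$ has degree $k\alpha_1+l\alpha_2$ and $n\ge1$, then
\begin{align*}
d_1E^ny&=q^nE^nd_1y+(n)_q\,(1-q^{2k+n-1}r^l)\,E^{n-1}y,\\
d_2E^ny&=q_{12}^nE^nd_2y.
\end{align*}
\end{lemma}

\begin{proof}
Put $\kappa=q^{2k}r^l$. From $Ey=x_1y-q^kq_{12}^l\,yx_1$ we get
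\begin{align*}
d_1Ey&=y+qx_1d_1(y)-q^kq_{12}^l\bigl(d_1(y)x_1+q^kq_{21}^l\,y\bigr)=qEd_1y+(1-\kappa)y,\\
d_2Ey&=q_{12}x_1d_2(y)-q^kq_{12}^l\,d_2(y)x_1=q_{12}Ed_2y.
\end{align*}
This is the case $n=1$. To pass from $n$ to $n+1$, apply this case to $E^ny$ and use
$q(n)_q(1-q^{n-1}\kappa)+1-q^{2n}\kappa=(n+1)_q(1-q^n\kappa)$.
\end{proof}

\begin{lemma}\label{lem:inj}
The products $u_iu_{n-i}$, $0\le i\le n$, form an $R$-basis of $U_n$, and $E$ maps $U_n$ injectively into $U_{n+1}$.
\end{lemma}

\begin{proof}
Order the words of each length lexicographically, with $x_1<x_2$. Let $y\neq0$ be homogeneous, let $w$ be the least word occurring in $y$, and suppose that $w$ contains $x_2$. Then $x_1w<wx_1$, so the least word of $Ey$ is $x_1w$, with the same coefficient. In particular $Ey\ne0$.

It follows that $u_i$ has least word $x_1^ix_2$, with coefficient $1$. So the products $u_iu_{n-i}$ have distinct least words, with coefficient $1$, and are linearly independent. Finally, $E(u_iu_k)=u_{i+1}u_k+q^iq_{12}\,u_iu_{k+1}$, so $EU_n\subseteq U_{n+1}$.
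\end{proof}

\begin{lemma}\label{lem:P}
Let $0\le n\le m$. Then $d_1$ maps $U_n$ onto $U_{n-1}$ with kernel $RP_n$. Moreover $d_2U_n\subseteq R\hu_n$ and $d_2P_n=(1+\theta_n)\hu_n$.
\end{lemma}

\begin{proof}
Since $E(1)=0$, Lemma~\ref{lem:comm} with $y=x_2$ gives $d_1\hu_i=\hu_{i-1}$ and $d_2\hu_i=\delta_{i0}$. Hence for $v=\sum_{i=0}^n\lambda_i\hu_i\hu_{n-i}$ we have
\[
d_1v=\sum_{i=0}^{n-1}(\lambda_{i+1}+q^iq_{21}\lambda_i)\,\hu_i\hu_{n-1-i},\qquad
d_2v=(\lambda_0+q_{12}^ns\lambda_n)\,\hu_n.
\]
Thus $\lambda_0$ and $d_1v\in U_{n-1}$ can be prescribed freely, and they determine $\lambda_1,\dots,\lambda_n$ recursively. For $d_1v=0$ the solution is $v=\lambda_0P_n$. The second formula gives the claims about $d_2$.
\end{proof}

Since $d_1P_j=0$ and $\deg P_j=j\alpha_1+2\alpha_2$, Lemma~\ref{lem:comm} gives, for $0\le j<m$,
\begin{equation}\label{eq:gamma}
d_1E^{m-j}P_j=\gamma_j\,E^{m-1-j}P_j,\qquad \gamma_j:=(m-j)_q\,(1-q^{m+j-1}r^2).
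\end{equation}

\section{The deformation}\label{sec:def}

From now on the $q_{ij}$ lie in the field $\fie$, and $(m)_q^!b_m\ne0$.

\begin{lemma}\label{lem:def}
Let $0\le j<m$ with $\theta_j=-1$ and $q^{m+j-1}r^2=1$. Let $v\in U_m$ satisfy $d_1v=E^{m-1-j}P_j$. If $\operatorname{char}\fie=0$, then $d_2v\ne0$.
\end{lemma}

\begin{proof}
Let $R=\fie[\eps]/(\eps^2)$ and $t=1+\eps$. Consider the braiding matrix over $R$ given by
\[
q'_{11}=q,\qquad q'_{12}=tq_{12},\qquad q'_{21}=q_{21},\qquad q'_{22}=t^{-j}s.
\]
Mark all objects attached to it with a prime. Modulo $\eps$ they reduce to the unprimed ones. In particular $(m)_q^!b'_m$ is a unit, so Section~\ref{sec:basic} applies. We have
\[
r'=tr,\qquad \theta'_j=-1,\qquad \theta'_m=t^{m-j}\theta_m.
\]
Put $\eta=\gamma'_j=(m-j)_q(1-t^2)$. Then $\eta\in\eps R$ and $\eps\eta=0$. So primed and unprimed objects agree after multiplication by $\eta$. In particular
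\[
\eta v\in U'_m,\qquad d'_i(\eta v)=\eta\,d_iv\quad(i=1,2).
\]

Let $y=(E')^{m-j}P'_j\in U'_m$. Since $\theta'_j=-1$, Lemma~\ref{lem:P} gives $d'_2P'_j=0$, and so $d'_2y=0$ by Lemma~\ref{lem:comm}. By \eqref{eq:gamma},
\[
d'_1y=\eta\,(E')^{m-1-j}P'_j=\eta\,E^{m-1-j}P_j=d'_1(\eta v).
\]
Hence, by Lemma~\ref{lem:P},
\[
y-\eta v=\lambda P'_m\qquad\text{for some }\lambda\in R.
\]
Modulo $\eps$ the left side is $E^{m-j}P_j$, which is non-zero by Lemma~\ref{lem:inj}. Therefore $\lambda$ is a unit. Applying $d'_2$ gives
\begin{equation}\label{eq:key}
-\eta\,d_2v=\lambda\,(1+t^{m-j}\theta_m)\,\hu'_m.
\end{equation}
The coefficient of $x_1^mx_2$ in $\hu'_m$ is a unit. So $d_2v=0$ would imply $t^{m-j}=-\theta_m^{-1}\in\fie$. But $t^{m-j}=1+(m-j)\eps$, and $m-j\neq0$ in $\fie$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Write $K_n=\ker\pi\cap U_n$. Since $d_2d_1^m\hu_m=1$, we have $\hu_m\notin\ker\pi$ by \eqref{eq:crit}. So \eqref{eq:crit} and Lemma~\ref{lem:P} give
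\begin{equation}\label{eq:K}
K_m=\{v\in U_m : d_1v\in K_{m-1},\ d_2v=0\}.
\end{equation}
In particular, $P_m\in K_m$ if and only if $\theta_m=-1$.

We use induction on $m$; note that the hypothesis $(m)_q^!b_m\neq0$ passes to smaller indices. Thus we may assume that the elements
\[
w_j=E^{m-1-j}P_j,\qquad j\in\J,\ j<m,
\]
form a basis of $K_{m-1}$. For $m=0$ this holds because $K_{-1}=0$. Since $\ker\pi$ is an ideal, Lemma~\ref{lem:inj} shows that $EK_{m-1}$ is a subspace of $K_m$ with basis $(Ew_j)_j$. It remains to prove that
\[
K_m=\begin{cases}EK_{m-1}\oplus\fie P_m&\text{if }m\in\J,\\ EK_{m-1}&\text{if }m\notin\J.\end{cases}
\]

\emph{Case 1: $q^{m+j-1}r^2\ne1$ for all $j\in\J$ with $j<m$.}
By \eqref{eq:gamma}, $d_1Ew_j=\gamma_jw_j$ with $\gamma_j\ne0$. So the map $d_1\colon K_m\to K_{m-1}$ restricts to an isomorphism $EK_{m-1}\to K_{m-1}$. By Lemma~\ref{lem:P},
\[
K_m=EK_{m-1}\oplus(K_m\cap\fie P_m).
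\]
In the present case, $m\in\J$ is equivalent to $\theta_m=-1$, and hence to $P_m\in K_m$. The claim follows.

\emph{Case 2: $q^{m+j-1}r^2=1$ for some $j\in\J$ with $j<m$.}
Then $m\notin\J$. By Lemma~\ref{lem:def} and \eqref{eq:K}, $w_j$ is not in the image of $d_1\colon K_m\to K_{m-1}$. The kernel of this map has dimension at most one by Lemma~\ref{lem:P}. Therefore
\[
\dim K_m\le1+(\dim K_{m-1}-1)=\dim EK_{m-1},
\]
and $K_m=EK_{m-1}$. This proves Theorem~\ref{thm:A}. \qed

\section{Supplement: positive characteristic}\label{sec:p}

Characteristic zero was used only in the last sentence of the proof of Lemma~\ref{lem:def}. Now let $\operatorname{char}\fie=p>0$, still with $(m)_q^!b_m\ne0$. Put $p^*=p$ if $p$ is odd, and $p^*=4$ if $p=2$.

\begin{lemma}\label{lem:defp}
For $j$ and $v$ as in Lemma~\ref{lem:def}, we have $d_2v=0$ if and only if $p^*$ divides $m-j$.
\end{lemma}

\begin{proof}
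Take $R=\fie[\eps]/(\eps^2)$ if $p$ is odd, and $R=\fie[\eps]/(\eps^3)$ if $p=2$. In both cases $t=1+\eps$ has multiplicative order $p^*$, and $\eta=(m-j)_q(1-t^2)$ is a non-zero element of $\eps R$ with $\eps\eta=0$. So the derivation of \eqref{eq:key}, with $\lambda$ a unit, applies word for word. Reducing \eqref{eq:key} modulo $\eps$ gives $\theta_m=-1$. Then \eqref{eq:key} shows that $d_2v=0$ if and only if $t^{m-j}=1$.
\end{proof}

Let $\J_2$ be the set of integers $n$ for which some $j\in\J$ satisfies
\[
j<n,\qquad q^{n+j-1}r^2=1,\qquad p^*\mid n-j.
\]
It is disjoint from $\J$. For each $n\in\J_2\cap[0,m]$, choose such a $j=j(n)$ and an element $L_n\in U_n$ with $d_1L_n=E^{n-1-j}P_j$. This is possible by Lemma~\ref{lem:P}. On $[0,m]$ our sets $\J$ and $\J_2$ are the sets $\J_1$ and $\J_2$ of \cite{Z}, and the elements $L_n$ used there are, up to scalars, one such choice.

\begin{theorem}[{Zheng \cite[Theorem 1.1]{Z}}]\label{thm:B}
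Assume that $\operatorname{char}\fie=p>0$ and $(m)_q^!b_m\ne0$. Then the elements $E^{m-j}P_j$ with $j\in\J\cap[0,m]$ and $E^{m-n}L_n$ with $n\in\J_2\cap[0,m]$ together form a basis of $\ker\pi\cap U_m$.
\end{theorem}

\begin{proof}
We follow Section~\ref{sec:proof}. By induction, $K_{m-1}$ has a basis consisting of the $w_j=E^{m-1-j}P_j$ with $j\in\J$, $j<m$, and the $w_n=E^{m-1-n}L_n$ with $n\in\J_2$, $n<m$. By Lemma~\ref{lem:comm},
\[
d_1Ew_j=\gamma_jw_j,\qquad d_1Ew_n=\gamma_nw_n+q^{m-n}w_{j(n)},
\]
so $d_1E$ is triangular in this basis.

We have $\gamma_n\ne0$ for $n\in\J_2$, $n<m$. Otherwise $q^{m+n-1}r^2=1=q^{n+j(n)-1}r^2$, so $q^{m-j(n)}=1$. Since $(m-j(n))_q\ne0$, this forces $q=1$. Then $(n-j(n))_q=n-j(n)=0$ in $\fie$, contradicting $(m)_q^!\ne0$.

If also $\gamma_j\ne0$ for all $j\in\J$ with $j<m$, then $m\notin\J_2$ and $d_1E$ is invertible on $K_{m-1}$. The argument of Case 1 finishes the proof.

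Suppose that $\gamma_j=0$ for some $j\in\J$ with $j<m$. Then $m\notin\J$, and $Ew_j$ spans $\fie P_m=\ker(d_1|_{U_m})$. As $E$ is injective, this $j$ is unique. By triangularity,
\[
K_{m-1}=d_1EK_{m-1}\oplus\fie w_j.
\]
Since $EK_{m-1}$ contains $\ker(d_1|_{U_m})$, there are two possibilities. If $w_j\notin d_1K_m$, then $K_m=EK_{m-1}$. If $w_j=d_1v$ with $v\in K_m$, then $K_m=EK_{m-1}\oplus\fie v$. By \eqref{eq:K} and Lemmas~\ref{lem:P} and~\ref{lem:defp}, the second possibility occurs exactly when $m\in\J_2$, and then we may take $v=L_m$.
\end{proof}

\begin{thebibliography}{HZ2}

\bibitem[AS]{AS}
N.~Andruskiewitsch and H.-J.~Schneider, \emph{Pointed Hopf algebras}, in: New Directions in Hopf Algebras, MSRI Publications 43, Cambridge University Press, 2002, 1--68.

\bibitem[HZ]{HZ}
I.~Heckenberger and Y.~Zheng, \emph{Root multiplicities for Nichols algebras of diagonal type of rank two}, J. Algebra \textbf{496} (2018), 91--115; arXiv:1709.04202.

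\bibitem[HZ2]{HZ2}
I.~Heckenberger and Y.~Zheng, \emph{A characterization of Nichols algebras of diagonal type which are free algebras}, arXiv:1806.05903.

\bibitem[J]{J}
J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Mathematics 750, Springer, 1979.

\bibitem[Z]{Z}
Y.~Zheng, \emph{On some root multiplicities for Nichols algebras of diagonal type over arbitrary fields}, arXiv:1808.09328.

\end{thebibliography}

\end{document}
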